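# Every infinite cyclic cover has a vertex-transitive triangulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spreer gave a criterion for a combinatorial 3-manifold with transitive cyclic symmetry to extend to a "dense" infinite family. We prove that his criterion is necessary and sufficient in every dimension $d\ge2$. For $d\ge3$ we determine which manifolds occur in such families: exactly the cyclic covers of an arbitrary closed connected PL manifold along an arbitrary primitive integral cohomology class. In particular, Spreer's conjecture that cyclic triangulations of $S^2\times S^1$ have an even number of vertices is false.

## 1. Introduction

For positive integers $a^0,\dots,a^d$ with sum $n$, the *difference cycle* $(a^0:\dots:a^d)$ is the $\mathbb Z_n$-orbit of the simplex $\{0,a^0,a^0+a^1,\dots,a^0+\dots+a^{d-1}\}$. A combinatorial manifold is *cyclic* if it is a union of difference cycles.

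Let $M$ be the union of the cycles $(a_i^0:\dots:a_i^d)$ on $n$ vertices. Let $M_k$ be the union of the cycles $(a_i^0:\dots:a_i^{d-1}:a_i^d+k)$ on $n+k$ vertices. The sequence $(M_k)_{k\ge0}$ is a *dense family* if every $M_k$ is a combinatorial manifold.

### Known results

The main theorem of Spreer [S, Theorem 3.1] says that a cyclic combinatorial 3-manifold generates a dense family if and only if $a_i^3>n/2$ for all $i$. In other dimensions he proves sufficiency only [S, Theorem 3.5].

Little was known about the topology of dense families. Kühnel and Lassmann [KL] constructed families of tori and sphere bundles. The 396 dense families arising from the census in [S] typically contain only a few topological types each. Conjecture 4.2 of [S] says that every cyclic $S^2\times S^1$ has an even number of vertices. Burton and Spreer [BS] constructed cyclic triangulations of a three-parameter family of Seifert fibred spaces, using a growing number of difference cycles.

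There are also related existence results.

- Adamaszek [Ad] showed that every finite connected complex is a homotopy wedge summand of a cyclic complex. His complexes are not manifolds.
- Hodgson, Rubinstein, Segerman and Tillmann [HRST, Theorem 12] showed that closed Haken 3-manifolds have one-vertex triangulations whose edges are essential and pairwise non-homotopic.
- Kalelkar, Schleimer and Segerman [KSS, Corollary 3.9] showed that closed 3-manifolds with infinite $H_1$ have one-vertex triangulations with no null-homologous edge.

### New results

**Theorem A.** *Let $d\ge2$. A cyclic combinatorial $d$-manifold $M$ as above generates a dense family if and only if $a_i^d>n/2$ for all $i$.*

Theorem A has a short proof. Our main result says which manifolds satisfy the criterion. Let $Q$ be a closed connected PL manifold and $\varphi:\pi_1Q\to\mathbb Z$ an epimorphism. Write $Q_\infty$ for the associated infinite cyclic cover and $Q_n=Q_\infty/n\mathbb Z$ for the $n$-fold cyclic cover.

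**Theorem B.** *Let $d\ge3$.*

1. *For every $d$-dimensional pair $(Q,\varphi)$, the manifold $Q_\infty$ has an invariant combinatorial triangulation on whose vertices the deck group acts transitively.*
2. *For every such pair there is a dense family whose $n$-vertex member is PL homeomorphic to $Q_n$, for all sufficiently large $n$.*
3. *Conversely, every dense family of connected $d$-manifolds has this form.*

The construction gives a large starting value of $n$, which we do not estimate.

**Corollary C.**

1. *If $F$ is a closed connected PL manifold of dimension at least 2, then $F\times S^1$ has a cyclic triangulation with $n$ vertices for every sufficiently large $n$. In particular, [S, Conjecture 4.2] is false.*
2. *There is a dense family of 3-manifolds whose $n$-vertex member has first Betti number $n+1$.*
3. *Every closed hyperbolic 3-manifold has finite covers forming a dense family.*
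4. *Every closed connected PL manifold of dimension at least 3 with positive first Betti number has a one-vertex (non-simplicial) triangulation whose edges are nonzero and pairwise distinct up to sign in rational homology.*

Part 2 contradicts [S, Proposition 5.2], which asserts that Betti numbers are bounded in a dense family. The proof there assumes that a vertex is not critical if the slicings just below and just above it are homeomorphic. However, a vertex can be critical of indices 1 and 2 at once.

### Outline and credit

We first place a fixed complex in $Q_\infty$ and merge its vertices into one *black* orbit (§§4–5). All other vertices are *white*. We then line up representatives of all white orbits around one face of codimension two (§6). The black complex can be retriangulated, without new vertices, so that arbitrarily many widely separated black vertices appear around the same face. We identify the white vertices with these one at a time (§7).

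The construction borrows layering from [JR], spanning stacked balls from [W, Sw], Golomb-ruler labellings from [Ad], and the link condition for contractions from [N]. Absorbing auxiliary vertices into distinguished ones is also the strategy of [KSS]. Beyond this we use only standard PL topology [RS].

## 2. Proof of Theorem A, and reduction to Theorem B(1)

Let $X$ be the complex on $\mathbb Z$ generated by all translates of the simplices $\{0,a_i^0,\dots,a_i^0+\dots+a_i^{d-1}\}$. Its longest edge has length $\ell=\max_i(n-a_i^d)$, and $M_k$ is its reduction modulo $n+k$. The criterion says that $n>2\ell$.

The star of $0$ in $X$ has its vertices in $[-\ell,\ell]$. For $r>2\ell$, reduction modulo $r$ therefore maps it isomorphically onto the star of $0$ in the reduced complex. This gives:

> $(*)$ For $r>2\ell$, the reduction of $X$ modulo $r$ triangulates $|X|/r\mathbb Z$. It is a combinatorial manifold if and only if $X$ is.

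**Proof of Theorem A.** Sufficiency follows from $(*)$. Conversely, suppose that all $M_k$ are combinatorial manifolds and $n\le2\ell$. By $(*)$, $X$ is a combinatorial manifold.

Consider the member with $2\ell$ vertices. The link of its edge $\{0,\ell\}$ is the image of $\operatorname{lk}_X\{0,\ell\}\cup\operatorname{lk}_X\{-\ell,0\}$. These two $(d-2)$-spheres have their vertices in $(0,\ell)$ and $(-\ell,0)$ respectively, so they stay disjoint modulo $2\ell$. Their union is not a sphere, a contradiction. ∎

**Proof of B(2) and B(3), assuming B(1).** Identify the vertices of the triangulation in B(1) equivariantly with $\mathbb Z$. Then $(*)$ gives B(2).

For B(3), the complex $X$ of a dense family is a combinatorial manifold. If its edge lengths had a common divisor $g>1$, the members with $g\mid n+k$ would be disconnected. So $X$ is connected, and it is an infinite cyclic cover of the closed PL manifold $Q=|X|/\mathbb Z$. Now apply Theorem A and $(*)$. ∎

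**Proof of Corollary C.**

1. Take $Q=F\times S^1$ with the projection to $S^1$.
2. Take $Q=(S^2\times S^1)\#(S^2\times S^1)$ with $\varphi$ vanishing on the second summand. Then $Q_n=\#^{n+1}(S^2\times S^1)$.
3. By [Ag], a closed hyperbolic 3-manifold has a finite cover $Q$ with positive first Betti number.
4. Take the quotient by $\mathbb Z$ of the triangulation in B(1). Its edges have distinct positive values of $|\varphi|$. ∎

The hypothesis $d\ge3$ is needed. A one-vertex triangulation of the Klein bottle has three edges and two triangles. Three distinct edge lengths force the triangles to be $\{0,a,a+b\}$ and $\{0,b,a+b\}$, and these give a torus.

The rest of the paper proves B(1). Fix $d\ge3$ and $(Q,\varphi)$.

## 3. Equivariant moves

A *$\mathbb Z$-triangulation* is a combinatorial triangulation of the PL manifold $Q_\infty$ on which the deck group acts simplicially. We write the action as $v\mapsto v+t$; it is free on nonempty faces. A *loop* is an edge with both ends in one orbit. A *ridge* is a face of codimension one. A set of facets is *connected* if any two members are joined by a chain of members in which consecutive ones share a ridge. All modifications are performed on all translates at once.

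**Lemma 1.** *Let $K$ be a $\mathbb Z$-triangulation and $B\subset K$ a $d$-ball whose facets lie in distinct orbits. Let $B'$ be a simplicial $d$-ball with $\partial B'=\partial B$. Suppose that one of the following holds.*

- *$B'=x*\partial B$, where $x$ belongs to a new vertex orbit.*
- *Every interior face of $B'$ contains an edge not in $K$, and the edges of $B'$ not in $K$ lie in distinct orbits.*

*Then replacing $B$ by $B'$ gives a $\mathbb Z$-triangulation.*

*Proof.* An interior face of $B$ lies only in facets of $B$, so it lies in no other translate of $B$. In both cases, the interior faces of the translates of $B'$ are pairwise distinct and are not faces of $K$. So the result is a simplicial complex. Extend the identity of $\partial B$ to a PL homeomorphism $B'\to B$, and use its translates. ∎

We call the first case *coning*. The following two moves are instances of the second.

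**Pulling.** Let $D\subset K$ be a $d$-ball and $R$ a facet of $\partial D$. Let $R\cup\{y\}$ be the facet of $K$ on the other side of $R$, with $y\notin D$. Assume that:

- the facets of $B=D\cup(R\cup\{y\})$ lie in distinct orbits;
- the pairs $\{y,v\}$, for vertices $v$ of $\partial D$ outside $R$, are non-edges of $K$ and lie in distinct orbits.

Replace $B$ by the cone from $y$ over the facets of $\partial D$ other than $R$. When $D$ is a single facet, we call this a *flip*.

**Contraction.** Let $\{a,b\}$ be an edge, with no loop at $a$. Assume that:

- (C1) if $\alpha\in\operatorname{lk}a$ and every vertex of $\alpha$ is adjacent to $b$, then $\alpha\cup\{a,b\}\in K$;
- (C2) there is no $t\ne0$ such that $a$ is adjacent to both $b+t$ and $b-t$.

Replace the star of $a$ by the cone from $b$ over the facets of $\operatorname{lk}a$ not containing $b$. By (C1), every interior face of this ball contains a new edge. By (C2), the new edges lie in distinct orbits. The effect is to identify $a+t$ with $b+t$ for all $t$.

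**Relative subdivision.** For an invariant subcomplex $L$, let $\operatorname{sd}_LK$ be the barycentric subdivision of $K$ relative to $L$. Its faces are the sets $\rho\cup\{\hat\alpha_1,\dots,\hat\alpha_r\}$ with $\rho\in L$ (possibly empty), $\alpha_i\notin L$, and $\rho\subset\alpha_1\subset\dots\subset\alpha_r$. Here $\hat\alpha$ is the barycentre. It has three properties.

- (S1) $L$ is induced in $\operatorname{sd}_LK$, and there are no loops at vertices outside $L$. A set of pairwise adjacent vertices is a face if its vertices in $L$ form a face.
- (S2) Given a compact set disjoint from $|L|$, after enough iterations all simplices meeting it are disjoint from $|L|$ and arbitrarily small.
- (S3) After one or more iterations, every neighbour outside $L$ of a vertex $p\in L$ lies in the open star of $p$ in $K$.

Properties (S1) and (S3) follow from the description of the faces. For (S2), subdivide once, and take the simplexwise linear function equal to $0$ on $L$ and $1$ on the other vertices. Each further iteration multiplies its maximum on simplices meeting $L$ by at most $d/(d+1)$. Simplices disjoint from $L$ are subdivided barycentrically.

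## 4. The model complex

### Layers

Put $c_0=2$, $c_1=6$ and $c_{k+2}=c_k+c_{k+1}$. These numbers are even. Modulo 5 they repeat the pattern $2,1,3,4$, so none is divisible by 5.

Let $T_k$ be the complex on $\mathbb Z$ with triangles
$$p+\{0,c_k,c_{k+2}\},\qquad p+\{0,c_{k+1},c_{k+2}\}\qquad(p\in\mathbb Z).$$
The generator of our group acts on $T_k$ by $p\mapsto p+5$.

The complex $T_0$ consists of two cylinders, one on the even integers and one on the odd integers. The even one is the quotient of the standard triangulated plane under $(i,j)\mapsto2i+6j$. The generator exchanges the two cylinders. Thus $|T_0|/\mathbb Z$ is a torus, and its covering homomorphism $\pi_1\to\mathbb Z$ has image $2\mathbb Z$.

Consider the tetrahedra
$$\theta_{k,p}=p+\{0,c_{k+1},c_{k+2},c_{k+3}\}.$$
Call $\{p,p+c_{k+3}\}$ the *long edge*. The two triangles containing it are *upper*, and the other two are *lower*. As $p$ varies, the lower triangles run exactly once through the triangles of $T_k$, and the upper ones exactly once through those of $T_{k+1}$.

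The vertices of $\theta_{k,p}$ have distinct residues in $\{0,\dots,4\}$ modulo 5. Order them by residue. Let $\Delta$ be the ordered simplex $\{0,\dots,d-2\}$. For a face $\alpha$ of one of these tetrahedra and $\beta\subseteq\Delta$, let $[\alpha,\beta]$ be the staircase triangulation of $\alpha\times\beta$. Its faces are the chains in the product order. Extend this notation to complexes by taking unions, and put $G=[T_0,\Delta]$.

### Tails

The manifold $|G|/\mathbb Z\cong T^2\times B^{d-2}$ has one boundary component if $d\ge4$ and two if $d=3$. We call these its *sides* and attach a tail to each.

- For $d\ge4$, put $s=d-2$ and $\zeta=\{(0,1),\dots,(0,d-2)\}$.
- For $d=3$, the sides are $s=0$ and $s=1$, with $\zeta=\{(0,s)\}$.

We suppress the side from the notation. Put $b_k=(c_k,s)$ for $k\ge1$. Then $\zeta\cup\{b_1,b_2\}$ is a boundary ridge of $G$.

Take new *tail vertices* $b_0,b_{-1},z_1,\dots,z_{d-1}$, each in its own orbit. Write
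$$z_d=b_0,\qquad \eta=\zeta\cup\{b_{-1}\}=\{x_1,\dots,x_{d-1}\},\qquad \sigma_j=\{z_j,\dots,z_d,x_1,\dots,x_j\}.$$
Attach, in order and equivariantly, the facets
$$\zeta\cup\{b_0,b_1,b_2\},\quad \zeta\cup\{b_{-1},b_0,b_1\},\quad \sigma_{d-1},\ \dots,\ \sigma_1 .$$
Each is the cone from a new vertex over a boundary ridge. So the resulting complex $S^+$ is equivariantly PL homeomorphic to $G$, and all its vertices lie on its boundary. The boundary ridge $\tau=\{z_1,\dots,z_d\}$ is the *port* of the side.

For $d\ge4$, let $S=S^+$. For $d=3$, let $S$ be obtained by identifying $(p,0)$ with $(p,1)$ whenever $5\mid p$, so that the two sides touch. From now on we make the same identification in every $[\alpha,\beta]$.

**Lemma 2.** *For $\theta=\theta_{k,p}$, the complexes*
$$B_\theta=[\text{lower triangles},\Delta],\qquad B'_\theta=[\text{upper triangles},\Delta]\cup[\theta,\partial\Delta]$$
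*are $d$-balls with the same boundary. Every interior face of $B'_\theta$ contains an edge projecting onto the long edge.*

*Proof.* The complex $B_\theta$ triangulates two adjacent facets of the polytope $\theta\times\Delta$, and $B'_\theta$ triangulates the remaining facets.

Suppose that $d=3$ and $\theta$ has a vertex $q$ divisible by 5. Then $q$ is first in the order. For $\alpha\ni q$, the identification turns $[\alpha,\beta]$ into the cone $q*[\alpha\setminus q,\beta]$. So the same description holds with the pyramid over $(\theta\setminus q)\times\Delta$ in place of $\theta\times\Delta$.

Finally, a face whose projection does not contain the long edge lies in $B_\theta$, so it is not interior to $B'_\theta$. ∎

### Labels

Call the following pairs of distinct vertices of $S$, and their translates, *standard*:

- the pairs $\{(p,i),(p',i')\}$ with $|p-p'|\in\{0,c_0,c_1,\dots\}$;
- the pairs in $\eta\cup\tau\cup\{b_1,b_2,\dots\}$, for one side, that contain a tail vertex.

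All edges of $S$ are standard. The ends of a standard pair lie in different orbits. Given an equivariant map $\lambda$ from vertices to $\mathbb Z$, the *length* of $\{v,v'\}$ is $|\lambda(v)-\lambda(v')|$.

**Lemma 3.** *There is an equivariant map $\lambda:V(S)\to\mathbb Z$ such that standard pairs have positive lengths, different orbits of standard pairs have different lengths, and $\lambda^{-1}(0)$ lies in the even component of $S$.*

*Proof.* Let $\mu$ be the equivariant map vanishing on the named tail vertices and on the vertices $(p,i)$ with $p\in\{0,2,4,6,8\}$. Then $|\mu(p,i)-p/5|<2$. On a standard pair, the difference of $\mu$ therefore lies in the set $A$ of integers within distance 4 of $0$ or of some $\pm c_k/5$. The gaps between the $c_k$ grow exponentially, so $A-A$ has $O(\log^2J)$ elements in $[-4J,4J]$.

For each vertex orbit $i$, choose $o_i\in\{1,\dots,J\}$ uniformly and independently. Put $\lambda=\mu+2o_i$ on that orbit. We require
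$$2(o_j-o_i)\notin A,\qquad 2(o_j-o_i-o_{j'}+o_{i'})\notin A-A$$
whenever $i\ne j$, $i'\ne j'$ and $(i,j)\ne(i',j')$. These are finitely many conditions on nonzero linear forms. Each fails with probability $O(\log^2J/J)$, so for large $J$ some choice satisfies them all.

The first condition gives positive lengths. If two standard pairs have equal lengths, translate one so that their images agree. By the second condition, corresponding ends lie in the same orbit. They have the same label, so they are equal. Finally, even translations preserve the even component. ∎

In particular, $\lambda$ sends distinct faces of positive dimension to distinct faces of the same dimension. So the complex $\lambda(S)$ on $\mathbb Z$ is obtained from $S$ by identifying vertices only.

## 5. Embedding the model

**Proposition 4.** *There is a $\mathbb Z$-triangulation $K$ with a distinguished vertex orbit, identified with $\mathbb Z$ and called black, such that:*

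1. *the subcomplex induced on the black vertices is $\lambda(S)$;*
2. *there are no loops at the other (white) vertices;*
3. *every component of $(|K|\setminus|\lambda(S)|)/\mathbb Z$ borders a port and contains a closed curve on which $\varphi\ne0$.*

*Proof.* **Step 1: embedding $S^+$.** Choose a simple closed curve in $Q$ representing the square of an element with $\varphi=1$. It preserves orientation, so it has a neighbourhood $S^1\times B^{d-1}$. Thickening a circle inside $B^{d-1}$ gives a copy of $T^2\times B^{d-2}$ on which $\varphi$ has image $2\mathbb Z$.

Any two epimorphisms $\mathbb Z^2\to2\mathbb Z$ differ by an automorphism of $\mathbb Z^2$. Hence $|S^+|$ embeds equivariantly in $Q_\infty$. Each boundary component of $|S^+|/\mathbb Z$ carries a port and a curve with $\varphi=2$, so the complement has property 3.

Triangulate the closure of the complement equivariantly, so that its boundary subdivides $\partial S^+$. Insert a collar $\partial S^+\times[0,1]$ between it and $S^+$. Triangulate the prisms of the collar by coning their boundaries from new vertices, in order of increasing dimension. This gives a $\mathbb Z$-triangulation containing $S^+$. Apply $\operatorname{sd}_{S^+}$.

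Below we contract edges inside induced subcomplexes. Such a contraction maps the complement of the subcomplex equivariantly onto the complement of its image, and the image is again induced. So it preserves property 3.

**Step 2: passing to $S$ when $d=3$.** The graph of $T_0$ has edge differences $2,6,8$, and all its cliques are faces. The same then holds for $G$ and for $S^+$. By (S1), the edge $\{(0,0),(0,1)\}$ satisfies (C1). It satisfies (C2) because no $c_k$ is divisible by 5. Contract it.

In every dimension, $S$ is now an induced subcomplex of a $\mathbb Z$-triangulation without loops.

**Step 3: merging the orbits.** Let $b$ be the vertex of $\lambda^{-1}(0)$ in the orbit of $(0,0)$. It lies on the image of every boundary component of the even component of $S^+$. So it can be joined to each other vertex of $\lambda^{-1}(0)$ by a PL arc whose interior misses $|S|$.

Since $d\ge3$, general position makes the projections of these arcs to $Q$ embedded and disjoint except at their common end. The union $\Theta$ of the arcs is then a tree disjoint from its translates. Make $\Theta$ a subcomplex by equivariant stellar subdivisions at points of the arcs outside $|S|$.

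Put $L=S\cup(\Theta+\mathbb Z)$, and extend $\lambda$ equivariantly by $\lambda(\Theta)=0$. Removing arcs does not affect property 3, again because $d\ge3$.

Contract the edges of $\Theta$ into $b$ one at a time, applying $\operatorname{sd}_L$ before each contraction. Here $L$ and $\Theta$ denote their current images. Let $\{a,b\}$ be the next edge. Only the orbit of $b$ can have acquired loops, so there is no loop at $a$.

The vertices $a$ and $b$ have no common neighbour $v$ in $L$. If $\lambda(v)=0$, there would be a triangle in the tree $\Theta$. Otherwise two distinct edges of $S$ would have the same image under $\lambda$. So (S1) gives (C1).

If (C2) failed, then $\{a,b+t\}$ and $\{a+t,b\}$ would come from distinct edges of $S$ with the same image. This is also impossible.

After all the contractions, $L$ has become $\lambda(S)$, and properties 1–3 hold. ∎

Call the components in property 3 *regions*. There are at most two. Choose a port for each region; different regions get different ports. We identify the vertices of $\eta\cup\tau$ with their labels, which are distinct by Lemma 3.

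## 6. Lining up the white vertices

**Proposition 5.** *Let $\Omega$ be a region with port $\tau$. Let $P$ be a finite set of black vertices with $\eta\subseteq P$ and $P\cap\tau=\emptyset$. One can retriangulate $\Omega$ together with $\sigma_1,\dots,\sigma_{d-1}$, creating no edges between black vertices and no loops at white vertices, so that the white orbits of the retriangulated part have representatives $w_1,\dots,w_N$ satisfying:*

- *(a) $\eta\cup\{w_{i-1},w_i\}$ is a facet for $1\le i\le N$, where $w_0=b_0$;*
- *(b) none of $w_1,\dots,w_N$ is adjacent to a vertex of $P\setminus\eta$.*

*Proof.* Let $\widetilde\Omega$ be the preimage of $\Omega$, and let $L$ be the complementary subcomplex. Call the facets outside $L$ *$\Omega$-facets*. Each has a white vertex. The one containing $\tau$ is the *port facet*.

**Step 1: a fundamental domain away from $P$.** We show that, after subdividing relative to $L$, there is a connected set $F$ of $\Omega$-facets such that:

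- $F$ contains the port facet and exactly one member of each orbit of $\Omega$-facets;
- no vertex of $F$ lies in $P$, and no white vertex of $F$ is adjacent to $P$.

By property 3, there is a proper ray from the barycentre of $\tau$ that otherwise lies in $\widetilde\Omega$. Delete its initial point. Its initial segment lies in the interior of the port facet, which has no vertex in $P$. So the ray meets the closed stars of the vertices of $P$ in a compact subset of $\widetilde\Omega$. By (S2), we may subdivide so that no facet meeting the ray has a vertex in $P$.

The facets meeting the ray form an infinite connected set containing the port facet. This set contains infinitely many translates of some facet $\sigma$. Every orbit of $\Omega$-facets can be reached from $\sigma$ by a chain of $\Omega$-facets, and all but finitely many translates of such a chain avoid $P$. Hence there is a finite connected set $\mathcal R$ of $\Omega$-facets that avoids $P$, contains the port facet, and meets every orbit.

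Choose a PL arc $\omega$ from the barycentre of $\tau$ that visits the interior of every member of $\mathcal R$. Apart from its initial point, let it stay in these interiors and in the interiors of the ridges shared by two members. By general position, we may assume that $\omega$ is disjoint from its translates.

Call the present $\Omega$-facets *coarse*. In each coarse facet, the translates of $\omega$ leave finitely many disjoint compact traces, and at most one of these meets $|L|$. By (S2), we can subdivide, at least once, so that no new $\Omega$-facet meets two translates of $\omega$. Call the new $\Omega$-facets *fine*.

The fine facets meeting $\omega$ form a connected set. They lie in distinct orbits and inside members of $\mathcal R$. Extend this set to a maximal set $F$ with these three properties.

Suppose $F$ misses an orbit. Every member of $\mathcal R$ contains a member of $F$. So some $\sigma\in\mathcal R$ contains adjacent fine facets $\delta,\delta'$ such that $F$ contains a translate $\delta+t$ but no translate of $\delta'$. Then $\sigma+t\in\mathcal R$, and $\delta'+t$ could be added to $F$. This contradicts maximality.

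Finally, $\mathcal R$ avoids $P$. So $F$ avoids $P$, and by (S3) no white vertex of $F$ is adjacent to $P$.

**Step 2: the induction.** We perform rounds $j=1,\dots,d-1$. In round $j$, put
$$\xi=\{x_1,\dots,x_{j-1}\},\qquad \rho=\{z_j,\dots,z_d\}.$$
At the start of the round, the facets $\sigma_j,\dots,\sigma_{d-1}$ are still present. We also have a finite connected set $F_j$ of facets of $\operatorname{lk}\xi$ such that:

- the facets $\xi\cup\sigma$, for $\sigma\in F_j$, lie in distinct orbits, and each has a white vertex;
- $\rho$ lies in exactly one member of $F_j$;
- every white orbit of the region occurs in $F_j$;
- $F_j$ avoids $P$, and none of its white vertices is adjacent to $P\setminus\xi$.

We begin with $F_1=F$, where $\operatorname{lk}\emptyset=K$.

*Unfolding.* Glue copies of the members of $F_j$ along a spanning tree of their adjacency graph. This gives a ball $U$ of dimension $d-j+1\ge2$ and a simplicial map $f:U\to\operatorname{lk}\xi$. The only interior faces of $U$ are its facets and the gluing ridges. These have pairwise distinct images, because each ridge of $\operatorname{lk}\xi$ lies in exactly two facets. Identify $\rho$ with its copy in $\partial U$. For each white orbit, mark one vertex of $U$ that maps into it.

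Go through the nonempty faces $\alpha$ of the original $\partial U$ in order of decreasing dimension. Skip the marked vertices and the faces contained in $\rho$. For each remaining $\alpha$:

1. cone the ball $\xi*f(\operatorname{st}_U\alpha)$ in $K$ from a new white vertex $x$;
2. subdivide $U$ stellarly at $\alpha$, and send the new vertex to $x$.

When $\alpha$ is a vertex, the second operation just renames it.

For this to be legitimate, $f$ must be injective on the current star of $\alpha$. New vertices have their own images, so a failure would give distinct original vertices $v,v'\in\operatorname{lk}_U\alpha$ with $f(v)=f(v')$. All original boundary faces strictly containing $\alpha$ have already been subdivided. Hence $\alpha\cup\{v\}$ and $\alpha\cup\{v'\}$ would be distinct interior faces of the original $U$ with the same image, which is impossible.

The subdivided star $x*\partial\alpha*\operatorname{lk}_U\alpha$ lies in $x*\partial\operatorname{st}_U\alpha$, so it maps into the new link of $\xi$. The facets $\xi\cup f(\sigma)$, for the other facets $\sigma$ of $U$, are untouched, since they lie in other orbits. The new facets contain $x$ and no other vertex of its orbit. So the facets $\xi\cup f(\sigma)$ continue to lie in distinct orbits.

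At the end, the vertices of $U$ are those of $\rho$, the marked vertices and the new vertices. Thus $f$ is an embedding, and we regard $U$ as a subcomplex of $\operatorname{lk}\xi$. All its vertices lie on $\partial U$. Its white vertices represent each white orbit of the region exactly once.

None of these white vertices is adjacent to $P\setminus\xi$. Indeed, coning does not give an existing white vertex new black neighbours, and the black neighbours of a new vertex lie in $\xi$ or in $F_j$.

*Pulling.* Apply the pulling move with $D=\xi*U$, $R=\xi\cup\rho$ and $y=x_j$. Here $R\cup\{y\}=\sigma_j$. The vertices of $D$ outside $R$ are white and lie in distinct orbits. They are not adjacent to $x_j$, because $x_j\in P\setminus\xi$. So the move is allowed. Each of them gains just the one black neighbour $x_j$.

Let $F_{j+1}$ consist of the facets of $\partial U$ other than $\rho$. They lie in the link of $\{x_1,\dots,x_j\}$ and form a ball with boundary $\partial\rho$. Each contains a white vertex of $U$. For $j<d-1$, the inductive conditions follow.

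After the last round, $F_d$ is a path in $\operatorname{lk}\eta$ from $z_d=b_0$ to $z_{d-1}$ through all white vertices of $U$. Number these vertices along the path. Then (a) and (b) hold. ∎

## 7. Absorbing the white vertices

Choose $C_0$ such that:

- the length of every standard pair is within $C_0$ of $0$ or of some $c_k/5$;
- $|\lambda(b_k)-c_k/5|\le C_0$ for all $k\ge1$, on each side;
- the labels of $\eta\cup\tau$ lie in $[-C_0,C_0]$, on each side.

Apply Proposition 5 to each region, with
$$P=\{t\in\mathbb Z:|t|\le2C_0\}\setminus\tau .$$
If there are two regions, the two applications change disjoint sets of facets.

Call the sequence of facets in (a) a *fan*. Number all white representatives $w_1,\dots,w_N$, one fan after the other. There are no loops at white vertices. So for some $C_1\ge C_0$, every edge with a white end is a translate of
$$\{w_i,t\}\quad\text{or}\quad\{w_i,w_j+t\},\qquad i<j,\ |t|\le C_1 .$$

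Choose an even $m$ with $c_m>30C_1$. Put $k_i=m+4i$ and $y_i=\lambda(b_{k_i})$, using the side of $w_i$. When $i$ is the first index of a fan, both $w_{i-1}$ and $y_{i-1}$ will mean the vertex $b_0$ of that side.

Label each black vertex by itself, and label $w_i+t$ by $y_i+t$. This defines the length of every pair of vertices of $K$.

### Separation of lengths

Consider the list of numbers
$$0,\qquad c_k\ (k\ge0),\qquad c_{k_j}-c_{k_i}\ (i<j).$$
Each $c_{k_i}$ and each $c_{k_j}-c_{k_i}$ differs from every other entry by at least $c_m$. To see this, note that $c_{k_j-2}-c_{k_i}\ge c_{k_j-3}\ge c_m$, which gives
$$c_{k_j-1}+c_m\le c_{k_j}-c_{k_i}\le c_{k_j}-c_m .$$
Also, each $c_{k_i}$ is at distance at least $c_m$ from every other $c_k$.

Up to an error of at most $3C_1$, lengths are as follows.

| Pair | Main term |
|---|---|
| standard | $0$ or $c_k/5$ |
| $\{w_i,t\}$ | $c_{k_i}/5$ |
| $\{w_i,w_j+t\}$ | $(c_{k_j}-c_{k_i})/5$ |
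| $\{y_i,y_{i+1}\}$ | $(c_{k_{i+1}}-c_{k_i})/5$ |

Since $c_m/5>6C_1$, we obtain:

> $(**)$ A pair in one of the last three rows has positive length. Any pair in the table with the same length has the same main term.

### A black fan

Call a pair of vertices of $S$ *admissible* if it is standard, or is a translate of $\{b_{k_i},b_{k_{i+1}}\}$ with $i$ and $i+1$ in the same fan. By Lemma 3 and $(**)$, different orbits of admissible pairs have different positive lengths.

Hence $\lambda$ is injective on every clique of admissible pairs, and it sends different cliques of size at least two to different sets. Every ball replaced below is supported on such a clique. We may therefore describe the moves on the vertices of $S$ and carry them out in $K$ through $\lambda$.

First, for $k=0,1,\dots,k_N$ and $p=0,\dots,4$, replace $B_\theta$ by $B'_\theta$, where $\theta=\theta_{k,p}$. At level $k$, the complex $[T_k,\Delta]$ is present, and its facets are partitioned by the balls $B_\theta$. The vertices of $[\theta,\Delta]$ lie in distinct orbits of $V(S)$, so its faces lie in distinct orbits. The edges over the long edge have not appeared before. So Lemmas 1 and 2 apply.

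The link of $\zeta$ now contains the triangles $\{b_k,b_{k+1},b_{k+2}\}$ for $-1\le k\le k_N$. The first two come from the tail. The others come from $[\theta_{k-1,0},\partial\Delta]$, whose facets are not removed at later levels.

We can exchange a diagonal of this strip of triangles by a flip in $K$, provided that the new diagonal is admissible and not yet an edge. The two facets involved lie in different orbits, since each contains $\zeta$ and no other vertex from the orbits of its vertices in $S$.

For a fan with indices $i_0,\dots,i_1$, use flips to create the following edges, in order.

1. $b_{-1}b_2,\ b_{-1}b_3,\ \dots,\ b_{-1}b_{k_{i_1}}$. The link of $\eta$ then contains the path $b_0,b_2,b_4,\dots,b_{k_{i_1}}$.
2. $b_0b_4,\ b_0b_6,\ \dots,\ b_0b_{k_{i_0}}$.
3. $b_{k_i}b_{k_{i+1}}$ for $i_0\le i<i_1$.

All these edges are admissible and new. No facet with a white vertex has changed. So for every $i$, the triangulation contains both facets
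$$\eta\cup\{w_{i-1},w_i\}\qquad\text{and}\qquad\eta\cup\{y_{i-1},y_i\}.\tag{1}$$

**Lemma 6.** *All edges have positive length. Two different edge orbits have the same length only if they are represented by*
$$\{x,w_i\}\text{ and }\{x,y_i\}\quad(x\in\eta),\qquad\text{or by}\qquad\{w_{i-1},w_i\}\text{ and }\{y_{i-1},y_i\}.\tag{2}$$

*Proof.* Edges between black vertices are images of admissible pairs, so their orbits have distinct positive lengths.

By $(**)$, edges with a white end have positive length. Two such edges of equal length have the same indices, and then the same $t$, so they lie in the same orbit.

If $\{w_i,w_j+t\}$ has the length of a black edge, then by $(**)$ that edge is a translate of $\{y_i,y_{i+1}\}$. So $j=i+1$ and $t=0$.

Finally, suppose that $\{w_i,t\}$ has the length of a black edge. By $(**)$, that edge is standard and its length is within $C_0$ of $c_{k_i}/5$. This length equals $y_i-t$, so $|t|\le2C_0$. Proposition 5(b) gives $t\in\eta\cup\tau$.

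Thus $\{t,y_i\}$ is the image of a standard pair of the same length, and the black edge is a translate of it. For $t\in\tau$, the pair $\{t,y_i\}$ is an edge only when $t=b_0$ and $i=i_0$. All these cases appear in (2). ∎

### Identifying the fans

We remove $w_1,\dots,w_N$ in order, identifying $w_i$ with $y_i$. Before step $i$, the following hold:

- $w_{i-1}=y_{i-1}$;
- there are no loops at white vertices;
- the facets (1) with indices at least $i$ are present;
- Lemma 6 holds, with only indices at least $i$ in (2).

Put $R=\eta\cup\{y_{i-1}\}$, $D=\operatorname{st}w_i$ and $y=y_i$. We check the hypotheses of the pulling move.

By (1), the two facets containing $R$ are $R\cup\{w_i\}$ and $R\cup\{y_i\}$. We have $y_i\notin D$, since $\{w_i,y_i\}$ has length zero. The facets of $D$ lie in distinct orbits because there is no loop at $w_i$. The black facet $R\cup\{y_i\}$ lies in yet another orbit.

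Let $v\notin R$ be a neighbour of $w_i$. The pair $\{y_i,v\}$ has the same length as $\{w_i,v\}$ and lies in a different orbit. If it were an edge, the two orbits would appear together in (2). Then $v$ would be black, and (2) would force $v\in R$. So $\{y_i,v\}$ is not an edge.

The edges at $w_i$ lie in distinct orbits, and no two of them appear together in (2). They therefore have distinct lengths. Hence the pairs $\{y_i,v\}$ lie in distinct orbits.

So the move is allowed. It deletes the orbit of $w_i$ and the edges from $w_i$ to $R$. It replaces every other edge $\{w_i,v\}$ by $\{y_i,v\}$, which has the same length. If the fan continues, the facet $\eta\cup\{w_i,w_{i+1}\}$ becomes $\eta\cup\{y_i,w_{i+1}\}$. The other facets (1) with larger indices are unchanged. Thus the four conditions hold for $i+1$.

After step $N$, only black vertices remain. We have a $\mathbb Z$-triangulation of $Q_\infty$ with a single vertex orbit. This proves Theorem B(1), and with it Theorem B and Corollary C. ∎
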